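# Wigner functional of Minkowski-Fock states in accelerated frames: closed form, negativity and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The characteristic function of Minkowski particle states in a Rindler wedge is known. It leaves open whether the accelerated observer finds Wigner negativity, and whether the observer can identify the state. We obtain the Wigner functional of every finite-particle state in closed form. It is a displaced-parity formula in which parity is replaced by the second quantization of $-\tanh(\pi\hat\kappa)$, with $\hat\kappa$ the boost generator. From it we prove a Hudson theorem for the wedge and characterize the sets of modes whose negativity is always erased. We also show that at most $2^n$ pure $n$-particle states can agree in the wedge, that this bound is attained, and that pure states with bounded momenta are determined uniquely among pure finite-particle states. A single particle shows negativity exactly when more than half of its light-front wave-function lies on the observer's side. Two particles can show negativity in both wedges even if neither does alone.

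## I. Introduction

We study the phase-space distribution that a uniformly accelerated observer assigns to a state with finitely many Minkowski particles. Our aim is to find its explicit form, its sign, and how much it reveals about the inertial state.

Ben-Benjamin, Scully and Unruh [1] treated Fock states in the two Rindler wedges jointly. Falcone and Conti restricted to one wedge and computed the characteristic function, first for one particle [2] and then for any number [3]. Dubey and Kolekar [4] obtained the reduced Wigner functional for a class of Gaussian states. As far as we know, neither the sign of the reduced functional of general Fock states nor the inversion of the formula of Ref. [3] has been established.

Related results are known for finitely many modes. The Wigner function is the mean of a displaced parity operator [5, 6], and it takes negative values for every pure non-Gaussian state [7]. A single photon keeps its negativity if and only if it suffers less than 50% loss. Walschaers *et al.* [8] gave an exact criterion for one photon added to or subtracted from a Gaussian state. On the inverse problem, Knight's theorem [9, 10] says that no other finite-particle state agrees with the vacuum in a wedge.

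Here we treat any particle number and arbitrary square-integrable wave-functions, with no single-mode approximation. We derive a formula for the Wigner functional in which one bounded one-particle operator controls the sign. We then extend Knight's theorem from the vacuum to excited states. As applications, we give exact negativity criteria for one and two wave-packets, including the Gaussian examples of Ref. [3].

Section II states the results and Sec. III outlines the method, both in 1+1 dimensions. Section IV extends them to 3+1 dimensions. Sections V–VII treat one and two particles, and Sec. VIII concludes. The proofs are in Appendices A–D.

## II. General expression of the Wigner functional

We consider a massless real scalar field and the wedge $x>|t|$, with acceleration parameter $a$ and $\hbar=c=1$. The one-particle space is $\mathcal H=L^2(\mathbb R,dk)$, with inner product linear in the second argument. We write $\hat a^\dagger(f)=\int dk\,f(k)\hat a^\dagger(k)$, and $\hat a(f)$ for its adjoint.

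A *Fock state* is a unit vector $\Psi$ with finitely many nonzero $j$-particle components $\Psi_j$. Its *degree* is the largest $n$ with $\Psi_n\neq0$. States that differ by a phase are identified.

For a Rindler momentum $K$, put $\nu=|K|/a$ and $n_0=(e^{2\pi\nu}-1)^{-1}$. The Unruh modes

$$
u_K(k)=\frac{\theta(kK)}{\sqrt{2\pi a|k|}}\left|\frac ka\right|^{-iK/a},\qquad \tilde u_K=u_K^* \tag{1}
$$

form a complete, delta-normalized family. We describe $f\in\mathcal H$ by $f_+(K)=\langle u_K,f\rangle$ and $f_-(K)=\langle\tilde u_K,f\rangle$. The boost generator acts as $(\hat\kappa f)_\pm=\pm\nu f_\pm$. Up to a phase convention, the right Rindler annihilator is [3, 11]

$$
\hat b_R(K)=\sqrt{1+n_0}\,\hat a(u_K)+\sqrt{n_0}\,\hat a^\dagger(\tilde u_K). \tag{2}
$$

Exchanging $u_K$ and $\tilde u_K$ gives the left one.

The state in the wedge is specified by the $p$-ordered characteristic function

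$$
\chi^{(p)}[\xi]=\Big\langle\Psi,\exp\!\int\! dK\Big(\xi\hat b_R^\dagger-\xi^*\hat b_R+\frac p2|\xi|^2\Big)\Psi\Big\rangle , \tag{3}
$$

where $\xi$ is *admissible*, meaning $\int dK(1+2n_0)|\xi|^2<\infty$. Define $L\xi\in\mathcal H$ and $s(K)$ by

$$
(L\xi)_+=\sqrt{1+n_0}\,\xi,\qquad (L\xi)_-=-\sqrt{n_0}\,\xi^*,\qquad s=n_0+\frac{1-p}2 . \tag{4}
$$

By Eq. (2), the operator part of the exponent in Eq. (3) is $\hat a^\dagger(L\xi)-\hat a(L\xi)$. Normal ordering gives

$$
\chi^{(p)}[\xi]=e^{-\int dK\,s|\xi|^2}\,\big\langle e^{\hat a(L\xi)}\Psi,\;e^{-\hat a(L\xi)}\Psi\big\rangle . \tag{5}
$$

This is the result of Falcone and Conti [3] in compact form, and it is our starting point.

There is no Lebesgue measure on the phase space of a field, so we express quasi-probabilities relative to that of the Unruh thermal state. For $-1\le p<1$, let $b(K)$ be the centred complex Gaussian noise with $\mathbb E[b(K)b^*(K')]=s\,\delta(K-K')$ and $\mathbb E[b(K)b(K')]=0$. We look for an integrable function $w^{(p)}[b]$ such that

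$$
\chi^{(p)}[\xi]=\mathbb E\big[w^{(p)}e^{X}\big],\qquad X=\int dK\,(\xi b^*-\xi^*b). \tag{6}
$$

Then $w=w^{(0)}$ is the Wigner functional divided by the thermal one. We call $\Psi$ *negative* if $w<0$ with nonzero probability. This happens exactly when the ordinary Wigner function of some finite set of Rindler modes takes negative values (Appendix A).

To each wave-function we associate the Gaussian variable

$$
Z(f)=\int\frac{dK}{s}\Big[\sqrt{1+n_0}\,f_+b^*+\sqrt{n_0}\,f_-b\Big]. \tag{7}
$$

We define a random vector $\Psi[b]$ by shifting each $\hat a^\dagger(f)$ by $Z(f)$ and Wick ordering the Gaussian variables:

$$
\prod_{j=1}^n\hat a^\dagger(f_j)|0_M\rangle\;\longmapsto\sum_{S\subseteq\{1,\dots,n\}}:\!\prod_{j\in S}Z(f_j)\!:\;\prod_{j\notin S}\hat a^\dagger(f_j)|0_M\rangle . \tag{8}
$$

This rule extends by linearity and continuity to all Fock states. Finally, let $\Gamma(A)$ act as $A^{\otimes j}$ on $j$ particles, and define the bounded operators

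$$
(T_pf)_\pm=\frac{p\pm1}{2s}f_\pm,\qquad T=T_0=\tanh(\pi\hat\kappa). \tag{9}
$$

**Theorem 1.** *For every Fock state and every $-1\le p<1$, the unique solution of Eq. (6) is*

$$
w^{(p)}[b]=\big\langle\Psi[b],\,\Gamma(-T_p)\,\Psi[b]\big\rangle . \tag{10}
$$

For $p=0$, the operator $\Gamma(-T)$ takes the place of the inertial parity $\Gamma(-1)$. In the left wedge $T$ is replaced by $-T$. The operator $1+T$ is familiar from the modular theory of real subspaces [12].

To state the consequences, we introduce the real subspace $H_R=\{L\xi\}$ and

$$
H_L=\{f:\langle h,f\rangle\in\mathbb R\ \text{for all }h\in H_R\}=\{f: f_+=-e^{-\pi\nu}f_-^*\}. \tag{11}
$$

These are the amplitudes of the displacement operators localized in the right and left wedge. For a closed subspace $V\subseteq\mathcal H$ with projector $P_V$, let $\mathcal F(V)$ be its Fock space and let $T_V=P_VT|_V$. We write $\tau(f)=\langle f,Tf\rangle$.

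**Theorem 2.** *Let $V$ be a closed subspace, of finite or infinite dimension, and let $\Psi\in\mathcal F(V)$ be a Fock state of degree $n$.*

*(a) No Fock state in $\mathcal F(V)$ is negative if and only if $T_V\le0$.*

*(b) If $T_V\ge0$, then $\Psi$ is negative if and only if $\Psi\notin\mathcal F(\ker T_V)$.*

*(c) Let $V\cap H_L=\{0\}$ and $n\geq1$. Then $\Psi$ is negative if, for some $v\in\mathcal H$,*

$$
\hat a(v)^n\Psi_n=0\quad\text{and}\quad\tau\big(\hat a(v)^{n-1}\Psi_n\big)>0 .
$$

*(d) Let $V\cap H_L=\{0\}$, $\dim V<\infty$ and $n\ge2$. If $T_V$ has at least two positive eigenvalues, counted with multiplicity, then $\Psi$ is negative for almost every $\Psi_n$, whatever its lower components.*

Part (b) is a Hudson theorem for the wedge. If $\tau>0$ on $V\setminus\{0\}$, every Fock state in $\mathcal F(V)$ except the vacuum is negative, although the wedge state is mixed.

In particular, take any non-vacuum Fock state built from one packet $f$. It is negative in the right wedge exactly when $\tau(f)>0$, and in the left wedge exactly when $\tau(f)<0$.

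Part (c) covers products $\prod_j\hat a^\dagger(f_j)|0_M\rangle$ of pairwise non-proportional packets. Choosing $v$ orthogonal to $f_1$ and to no other packet gives $\hat a(v)^{n-1}\Psi_n\propto f_1$. Under the hypothesis of (c), one packet with $\tau>0$ therefore makes the whole state negative.

We call $V$ *visible* if $V\cap(H_L+iH_L)=\{0\}$. Appendix D shows that the following spaces are visible:

- all wave-functions supported in a fixed bounded set of momenta;
- any finite span of Gaussian packets of equal width.

**Corollary.** *If $V$ is visible and finite-dimensional, the vacuum is the only Fock state in $\mathcal F(V)$ whose wedge state has a nonnegative Glauber-Sudarshan distribution, that is, a positive-definite $\chi^{(1)}$.*

The last result concerns the inversion of Eq. (5). We call two Fock states *equivalent* if they have the same characteristic function in the wedge.

**Theorem 3.**

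*(a) Equivalent Fock states have the same degree.*

*(b) A set of equivalent states with exactly $n$ particles has at most $2^n$ elements. For every $n$ there are $2^n$ equivalent and mutually orthogonal $n$-particle states.*

*(c) If $V$ is visible, a Fock state in $\mathcal F(V)$ is equivalent to no other Fock state in $\mathcal F(\mathcal H)$.*

*(d) For superpositions of particle numbers, no bound in terms of the degree exists. There are arbitrarily large sets of equivalent Fock states of degree three.*

Part (a) follows from Knight's highest-degree argument [9], and his theorem is the case $V=\{0\}$ of part (c). When both states have bounded energy, uniqueness also follows from the usual Reeh-Schlieder analyticity argument. Part (c) asks only that the second state have finitely many particles. That requirement cannot be dropped, because left-wedge unitaries preserve Eq. (3).

## III. Method

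We use the following properties of Gaussian variables [13].

- For centred, jointly Gaussian $Y$ and $Y'$, the Wick exponential $:\!e^Y\!:\,=e^{Y-\mathbb E[Y^2]/2}$ has mean one, and $:\!e^Y\!:\,:\!e^{Y'}\!:\,=e^{\mathbb E[YY']}:\!e^{Y+Y'}\!:$.
- By Eq. (7),

$$
\begin{aligned}
\mathbb E[Z(f)^*Z(g)]&=\langle f,(1+T_p)g\rangle,\\
C(f,g):=\mathbb E[Z(f)Z(g)]&=\int dK\,\frac{\sqrt{n_0(1+n_0)}}{s}\,(f_+g_-+f_-g_+).
\end{aligned}\tag{12}
$$

- For admissible $\xi$, the shift $b\mapsto b+s\xi$ preserves null sets. This is the Cameron-Martin theorem.

The argument has four steps.

1. Verify Eq. (10) on coherent vectors and extend it by an exact norm identity.
2. Use the shifts to turn $w\ge0$ into the nonnegativity of a polynomial on all of $V$.
3. Smooth this polynomial until it becomes a squared modulus, and examine its zeros.
4. For the inverse problem, compare the highest-degree terms of Eq. (5) along real lines in $H_R$.

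Step 3 adapts the argument of Lütkenhaus and Barnett on zeros of the Husimi function [14]. Step 4 borrows the conjugation of roots from classical phase retrieval [15].

## IV. 3+1 dimensions

For a field of mass $m\ge0$, the label $K$ becomes $(\Omega,\mathbf K_\perp)$ with $\Omega>0$, and $\nu=\Omega/a$. Let $\omega=(m^2+\vec k^2)^{1/2}$, and let $\vartheta=\operatorname{artanh}(k_x/\omega)$ be the rapidity. Equation (2) holds with [11]

$$
u_K=\frac{\delta^2(\mathbf k_\perp-\mathbf K_\perp)}{\sqrt{2\pi a\omega}}e^{-i\nu\vartheta},\qquad
\tilde u_K=\frac{\delta^2(\mathbf k_\perp+\mathbf K_\perp)}{\sqrt{2\pi a\omega}}e^{i\nu\vartheta}. \tag{13}
$$

This family is again complete and delta-normalized. Appendices A–C use only this fact and Eq. (2). The three theorems and the corollary therefore hold unchanged.

## V. Single-particle state

For $\Psi=\hat a^\dagger(f)|0_M\rangle$ with $\|f\|=1$, Eq. (10) gives

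$$
w=|Z(f)|^2-\tau(f). \tag{14}
$$

The state is negative exactly when $\tau(f)>0$.

To interpret this condition in 1+1 dimensions, use $\vartheta=\operatorname{sgn}(k)\ln|k/a|$ on each half-line of momenta. Then $\hat\kappa$ acts as $i\partial_\vartheta$ on $\sqrt{|k|}f$. For $p=0$, the weight in the second line of Eq. (12) is $\operatorname{sech}\pi\nu$. The relevant Fourier transforms are

$$
\int\frac{d\nu}{2\pi}e^{-i\nu y}\tanh\pi\nu=\mathrm{PV}\frac1{2\pi i\sinh(y/2)},\qquad
\int\frac{d\nu}{2\pi}\frac{e^{-i\nu y}}{\cosh\pi\nu}=\frac1{2\pi\cosh(y/2)} .
$$

They give

$$
\begin{aligned}
\langle f,Tg\rangle&=\mathrm{PV}\!\int dk\,dk'\,\theta(kk')\frac{f^*(k)g(k')}{i\pi(k-k')},\\
C(f,g)&=\int dk\,dk'\,\theta(kk')\frac{f(k)g(k')}{\pi|k+k'|}.
\end{aligned}\tag{15}
$$

Neither expression depends on $a$. The kernel $\mathrm{PV}\,1/[i\pi(k-k')]$ is that of $\operatorname{sgn}x$, so

$$
\tau(f)=\sum_{\epsilon=\pm}\int dx\,\operatorname{sgn}(x)\,|\check f_\epsilon(x)|^2,\qquad
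\check f_\epsilon(x)=\int\frac{dk}{\sqrt{2\pi}}\theta(\epsilon k)e^{ikx}f(k). \tag{16}
$$

The density $\sum_\epsilon|\check f_\epsilon|^2$ has total weight one. The particle is negative exactly when more than half of this weight lies at $x>0$.

The amount of negativity is also explicit. Diagonalizing the covariance of the real and imaginary parts of $Z(f)$ shows that $|Z(f)|^2$ is distributed as $EM$. Here $E$ is a unit exponential variable, and $M=1+\tau+|C(f,f)|\cos\varphi$ with $\varphi$ uniform and independent of $E$. For $\tau=\tau(f)>0$, integration over $E$ gives

$$
\mathbb E\max(-w,0)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\Big[\tau-M\big(1-e^{-\tau/M}\big)\Big]. \tag{17}
$$

As $\tau\to1$ and $C(f,f)\to0$, this tends to the inertial value $2e^{-1/2}-1$.

As an example, take $f(k)=G(k)e^{-ikx_0}$ with $G$ real. Each $|\check f_\epsilon|^2$ is even about $x_0$, so $\tau=2\int_0^{x_0}dx\sum_\epsilon|\check f_\epsilon|^2$. A nonzero Fourier transform over a half-line cannot vanish on an interval. Hence the state is negative exactly when $x_0>0$. The Gaussian packets of Ref. [3] have $x_0=0$, so their Wigner functional is nonnegative in both wedges.

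## VI. Single-particle state in 3+1 dimensions

Equations (14) and (17) are unchanged. Introduce the light-front momentum $q=\omega+k_x$. At fixed $\mathbf k_\perp$ we have $q\propto e^\vartheta$ and $dq/q=dk_x/\omega$. The calculation leading to Eq. (16), with $q$ in place of $k$, gives

$$
\tau(f)=\int d^2\mathbf k_\perp\,dx\,\operatorname{sgn}(x)\left|\int_0^\infty\frac{dq}{\sqrt{2\pi}}\sqrt{\frac\omega q}\,e^{iqx}f(\vec k)\right|^2. \tag{18}
$$

The factor $e^{iqx}$ is the plane wave evaluated on the null plane $t=-x$. The half $x>0$ of this plane is the past horizon of the wedge. For any mass, the particle is therefore negative exactly when more than half of its light-front density lies on that horizon.

## VII. Two-particle state

Let $\Psi=\mathcal N\hat a^\dagger(f_1)\hat a^\dagger(f_2)|0_M\rangle$ with $\mathcal N>0$. We assume that $f_1$ and $f_2$ are linearly independent and that their span meets $H_L$ only at zero. Put $Z_j=Z(f_j)$, $\tau_j=\tau(f_j)$, $T_{12}=\langle f_1,Tf_2\rangle$ and $C_{12}=C(f_1,f_2)$. Equation (10) becomes

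$$
\frac{w}{\mathcal N^2}=|Z_1Z_2-C_{12}|^2-\tau_1|Z_2|^2-\tau_2|Z_1|^2-2\operatorname{Re}(T_{12}Z_1Z_2^*)+\tau_1\tau_2+|T_{12}|^2 . \tag{19}
$$

By Eqs. (7) and (11), $\operatorname{Re}Z(f)$ vanishes identically only for $f\in H_L$. Hence $(Z_1,Z_2)$ has full support in $\mathbb C^2$, and we may minimize Eq. (19) freely.

If $\tau_1>0$, taking $Z_1=0$ and $Z_2$ large makes $w$ negative. The case $\tau_2>0$ is symmetric.

Otherwise, set $\mu=\sqrt{\tau_1\tau_2}$ and $r=|Z_1Z_2|$. The phases of $Z_1Z_2$ and $Z_1Z_2^*$ can be chosen independently, so the infimum of Eq. (19) at fixed $r$ is

$$
r^2-2r\big(|C_{12}|+|T_{12}|-\mu\big)+|C_{12}|^2+|T_{12}|^2+\mu^2 .
$$

This is nonnegative for all $r\ge0$ if $|C_{12}|+|T_{12}|\le\mu$. In the opposite case its minimum is $2\mu(|C_{12}|+|T_{12}|)-2|C_{12}T_{12}|$. Combining the cases,

$$
w\ge0\iff\tau_1,\tau_2\le0\ \text{ and }\ |C_{12}T_{12}|\le\sqrt{\tau_1\tau_2}\,\big(|C_{12}|+|T_{12}|\big). \tag{20}
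$$

Now take the packets of Ref. [3],

$$
f_j(k)=(\pi\sigma^2)^{-1/4}e^{-(k-\bar k_j)^2/2\sigma^2},\qquad \bar k_1\neq\bar k_2 .
$$

They have $\tau_1=\tau_2=0$, and $C_{12}>0$ by Eq. (15). After antisymmetrization, the integrand of $T_{12}$ is proportional to

$$
\frac{f_1(k)f_2(k')-f_1(k')f_2(k)}{k-k'} .
$$

This has a fixed sign because $f_1/f_2$ is strictly monotone, so $T_{12}\ne0$.

The pair is therefore negative for every width. By reflection it is negative in both wedges, although each particle alone is negative in neither. For $\bar k_1\bar k_2>0$ and $\sigma\to0$, Eq. (15) and $(\int dk\,f_j)^2=2\sqrt\pi\sigma$ give

$$
\operatorname{ess\,inf}w=-2\mathcal N^2|C_{12}T_{12}|\simeq-\frac{8\sigma^2}{\pi|\bar k_1^2-\bar k_2^2|}. \tag{21}
$$

Falcone and Conti found that narrow one- and two-particle Gaussian states can have the same mean Rindler occupation to leading order. When $\bar k_1\ne\bar k_2$, the sign of the Wigner functional separates them.

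## VIII. Conclusions

Equation (10) gives the Wigner functional of any Minkowski-Fock state in an accelerated frame, in 1+1 and 3+1 dimensions. It decides negativity completely when $\tanh(\pi\hat\kappa)$ is semidefinite on the occupied modes. In the indefinite case we obtained a general sufficient condition and an exact criterion for two packets. A closed criterion for all indefinite cases remains open.

For the inverse problem, the horizon hides at most $n$ bits about a pure state with exactly $n$ particles. Among pure finite-particle states, it hides nothing about a state with bounded momenta.

## Appendix A: A proof for Theorem 1

Let $e(g)=e^{\hat a^\dagger(g)}|0_M\rangle$. These vectors satisfy

$$
\langle e(f),\Gamma(A)e(g)\rangle=e^{\langle f,Ag\rangle},\qquad \hat a(v)e(g)=\langle v,g\rangle e(g).
$$

Rule (8) is the Taylor expansion of

$$
e(g)[b]=\;:\!e^{Z(g)}\!:e(g). \tag{A1}
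$$

Identities for products of creation operators follow from those for $e(g)$ by setting $g=\sum_jt_jf_j$ and differentiating at $t=0$. Gaussian integrability allows differentiation under $\mathbb E$.

**Extension of the rule.** By Eq. (12), $\mathbb E\langle e(f)[b],e(g)[b]\rangle=e^{\langle f,(2+T_p)g\rangle}$. For finite sums of products this gives

$$
\mathbb E\|\Psi[b]\|^2=\langle\Psi,\Gamma(2+T_p)\Psi\rangle . \tag{A2}
$$

Since $T_p$ is bounded, $\Psi\mapsto\Psi[b]$ extends continuously in mean square to all vectors of degree at most $n$. Three properties of rule (8) survive the limit:

- $\mathbb E\Psi[b]=\Psi$;
- $\Psi[b]$ has the same degree and the same top component as $\Psi$;
- $\Psi[b]\in\mathcal F(V)$ whenever $\Psi\in\mathcal F(V)$.

**Verification of Eq. (6).** Equations (12) and (A1) give

$$
\langle e(f)[b],\Gamma(-T_p)e(g)[b]\rangle=e^{\langle f,g\rangle}:\!e^{Z(f)^*+Z(g)}\!: . \tag{A3}
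$$

With $h=L\xi$, the definitions of $X$ and $Z$ give

$$
\tfrac12\mathbb E[X^2]=-\int dK\,s|\xi|^2,\qquad
\mathbb E[XZ(g)]=-\langle h,g\rangle,\qquad
\mathbb E[XZ(f)^*]=\langle f,h\rangle .
$$

Multiplying Eq. (A3) by $e^X$ and averaging, we obtain

$$
e^{-\int s|\xi|^2}e^{\langle f,g\rangle+\langle f,h\rangle-\langle h,g\rangle}
=e^{-\int s|\xi|^2}\big\langle e^{\hat a(h)}e(f),e^{-\hat a(h)}e(g)\big\rangle .
$$

This is the sesquilinear form of Eq. (5). Hence Eq. (10) solves Eq. (6) for finite sums of products. By Eq. (A2) and the Cauchy-Schwarz inequality, the map $\Psi\mapsto w^{(p)}\in L^1$ is continuous at bounded degree. The result therefore holds for all Fock states.

**Uniqueness and finite sets of modes.** Choose admissible functions $\xi_1,\xi_2,\dots$ that are orthonormal in $L^2(dK)$ and span a dense subspace of the admissible functions. The variables $b_j=\int dK\,\xi_j^*b$ generate the noise.

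Let $w^{(p)}$ be any integrable solution of Eq. (6). Multiply $\mathbb E[w^{(p)}|b_1,\dots,b_d]$ by the Gaussian density of $b_1,\dots,b_d$. The Fourier transform of the product is the characteristic function of the first $d$ modes, so the product is their ordinary quasi-probability.

These conditional expectations converge to $w^{(p)}$ in $L^1$ by the martingale convergence theorem. Thus $w^{(p)}$ is unique, and it is nonnegative exactly when all finite-mode distributions are. By Bochner's theorem, this is equivalent to positive definiteness of $\chi^{(p)}$. ∎

## Appendix B: A proof for Theorem 2 and the corollary

**Part (a).** Since $\Psi[b]\in\mathcal F(V)$, we may replace $T$ by $T_V$ in Eq. (10). If $T_V\le0$, then $\Gamma(-T_V)\ge0$, and so $w\ge0$. Otherwise some unit vector $f\in V$ has $\tau(f)>0$. Equation (14) is then negative with nonzero probability, because zero lies in the support of $Z(f)$.

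**A shift lemma.** For a finite-particle vector $\Phi\in\mathcal F(V)$ and a bounded self-adjoint operator $A$ on $V$, define the continuous polynomial

$$
F_A(v)=\big\langle e^{\hat a(v)}\Phi,\,\Gamma(A)\,e^{\hat a(v)}\Phi\big\rangle,\qquad v\in V .
$$

*If $V\cap H_L=\{0\}$ and $w\ge0$ almost surely, then for almost every $b$ the vector $\Phi=\Psi[b]$ satisfies*

$$
F_{-T_V}(v)\ge0\quad\text{for all }v\in V. \tag{B1}
$$

To prove this, note that the shift $b\mapsto b+s\xi$ sends $Z(f)$ to $Z(f)+\langle v,f\rangle$, with $v=-iL(i\xi)$. By Eq. (A1),

$$
\Psi[b+s\xi]=e^{\hat a(P_Vv)}\Psi[b]\quad\text{almost surely}.
$$

The identity passes from sums of products to general $\Psi$ along an almost surely convergent subsequence, because the shift preserves null sets. For the same reason, $F_{-T_V}(P_Vv)\ge0$ almost surely for each $v\in iH_R$.

By Eq. (11), the orthogonal complement of $P_V(iH_R)$ in $V$, for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, is $V\cap H_L$. So $P_V(iH_R)$ is dense in $V$. Taking a countable dense subset and using continuity proves Eq. (B1).

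**Part (b).** If $\Psi\in\mathcal F(\ker T_V)$, part (a) applied to $\ker T_V$ gives $w\ge0$.

Conversely, assume $w\ge0$. Every nonzero $f\in H_L$ has

$$
\tau(f)=\int dK\,\tanh(\pi\nu)\,(e^{-2\pi\nu}-1)|f_-|^2<0 .
$$

Thus $T_V\ge0$ implies $V\cap H_L=\{0\}$. Fix $b$ for which Eq. (B1) holds.

For any $u\in V$ we have the smoothing identity

$$
\int\frac{d^2z}{\pi}e^{-|z|^2}F_A(v+zu)=F_{A+|u\rangle\langle u|}(v). \tag{B2}
$$

Indeed, between $e(f)$ and $e(g)$ both sides equal

$$
\exp\big[\langle f,v\rangle+\langle v,g\rangle+\langle f,Ag\rangle+\langle f,u\rangle\langle u,g\rangle\big].
$$

Let $\{e_j\}$ be an orthonormal basis of $V$, and put $u_j=T_V^{1/2}e_j$. Then $T_V=\sum_j|u_j\rangle\langle u_j|$ in the strong sense. Fix one of these vectors and call it $u$. Apply Eq. (B2) to Eq. (B1) with each of the others in turn. Tensor powers are strongly continuous on bounded sets, so in the limit

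$$
F_{-|u\rangle\langle u|}\ge0\quad\text{on }V .
$$

One more application of Eq. (B2) gives

$$
|B(v)|^2=\int\frac{d^2z}{\pi}e^{-|z|^2}F_{-|u\rangle\langle u|}(v+zu),\qquad B(v)=\langle e(v),\Phi\rangle . \tag{B3}
$$

Suppose $B(v)=0$. The integrand is continuous and nonnegative, so it vanishes on the whole line $v+\mathbb Cu$. By Eq. (B3), $B$ vanishes on that line too.

On every such line, $B$ is therefore a polynomial in $z^*$ that either has no zero or vanishes identically. In both cases it is constant. Differentiating gives $\langle e(v),\hat a(u)\Phi\rangle=0$ for all $v\in V$, and hence $\hat a(u)\Phi=0$.

Averaging over $b$ yields $\hat a(u_j)\Psi=0$ for every $j$. The $u_j$ span a dense subspace of $V\ominus\ker T_V$, so $\Psi\in\mathcal F(\ker T_V)$.

**Part (c).** We may replace $v$ by $P_Vv$. Put $f=\hat a(v)^{n-1}\Psi_n$, which is nonzero. Assume $w\ge0$, and take $\Phi$ as in Eq. (B1), so that $\Phi_n=\Psi_n$.

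For $\Phi'=e^{\hat a(u)}\Phi$ we have

$$
\hat a(v)^{n-1}\Phi'_{n-1}=\hat a(v)^{n-1}\Phi_{n-1}+\langle u,f\rangle .
$$

Choose $u\in\mathbb Cf$ so that this number vanishes. As $\lambda\to+\infty$, the one-particle component of $e^{\lambda\hat a(v)}\Phi'$ is $\lambda^{n-1}f/(n-1)!+O(\lambda^{n-2})$. All other components, including the vacuum one, are $O(\lambda^{n-2})$. Hence

$$
F_{-T_V}(u+\lambda v)=-\frac{\tau(f)}{[(n-1)!]^2}\lambda^{2n-2}+O(\lambda^{2n-3}),
$$

which contradicts Eq. (B1).

**Part (d).** Let $d=\dim V$. The number $\hat a(v)^n\Psi_n$ is a form of degree $n$ in the conjugate coordinates of $v$, with gradient $n\,\hat a(v)^{n-1}\Psi_n$. Its discriminant is a polynomial in $\Psi_n$ that is nonzero at $\sum_je_j^{\otimes n}$. So for almost every $\Psi_n$, the gradient vanishes only at $v=0$.

Let $V_+\subseteq V$ be a two-dimensional subspace on which $\tau$ is positive definite. The conditions

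$$
\hat a(v)^n\Psi_n=0,\qquad \hat a(v)^{n-1}\Psi_n\in V_+
$$

are $d-1$ homogeneous equations of positive degree in $d$ complex unknowns. They have a solution $v\ne0$, and part (c) applies to it. ∎

**The corollary.** If $V\cap H_L=\{0\}$, the shift lemma and the proof of (b) hold for every $p<1$, with $T_p$ in place of $T$.

Let $V$ be visible and finite-dimensional. By Eq. (D1), every nonzero $f\in V$ has $f_+\ne0$. As $p\uparrow1$, the quantity $\langle f,T_pf\rangle$ increases to $\int dK\,|f_+|^2/n_0\in(0,\infty]$. By compactness of the unit sphere, $P_VT_p|_V$ is positive definite for some $p<1$.

For this $p$ and any non-vacuum $\Psi$, the function $w^{(p)}$ takes negative values, so $\chi^{(p)}$ is not positive definite. But $\chi^{(p)}=\chi^{(1)}e^{-(1-p)\int|\xi|^2/2}$, and the Gaussian factor is positive definite. Hence $\chi^{(1)}$ is not positive definite. ∎

## Appendix C: A proof for Theorem 3

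For finite-particle vectors $\Psi$ and $\Phi$ of degrees $n$ and $m$, define the following polynomials on the real space $H_R$:

$$
\Pi_{\Psi\Phi}(h)=\langle e^{\hat a(h)}\Psi,e^{-\hat a(h)}\Phi\rangle,\qquad P_\Psi(h)=\frac{\hat a(h)^n\Psi_n}{n!}.
$$

By Eq. (5), two states are equivalent exactly when they have the same $\Pi_{\Psi\Psi}$.

Testing with $\xi$ and $i\xi$ in Eq. (4) shows that no nonzero vector is orthogonal to $H_R$. So $H_R+iH_R$ is dense, and by polarization $P_\Psi$ determines $\Psi_n$. In particular $P_\Psi\ne0$.

A finite product of nonzero polynomials is nonzero, as one sees by restricting to a suitable finite-dimensional subspace. Thus $\Pi_{\Psi\Phi}$ has degree $n+m$, and its top term is

$$
(-1)^mP_\Psi^*P_\Phi . \tag{C1}
$$

**Part (a).** The degree of $\Pi_{\Psi\Psi}$ is $2n$, so equivalent states have the same $n$. They also have the same $|P_\Psi|$ on $H_R$.

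**Part (b).** Take $r$ distinct equivalent $n$-particle states. Their polynomials $P_1,\dots,P_r$ are pairwise non-proportional. We can therefore choose $h,h'\in H_R$ with

$$
\prod_{i<j}\big[P_i(h)P_j(h')-P_i(h')P_j(h)\big]\ne0 .
$$

On the real line through $h$ and $h'$, the $P_j$ are pairwise non-proportional polynomials in one variable, of degree at most $n$ and of equal modulus. The roots of each $P_j$ are thus obtained by conjugating a subset of the roots of $P_1$. Hence $r\le2^n$.

To attain the bound, choose $g_1,g_1',\dots,g_n,g_n'\in H_L$ that are orthonormal in $\mathcal H$. This is possible because $H_L$ is infinite-dimensional and each orthogonality condition removes at most two real dimensions. Put $f_j^\pm=(g_j\pm ig_j')/\sqrt2$.

The $2^n$ states $\prod_j\hat a^\dagger(f_j^{\epsilon_j})|0_M\rangle$, with $\epsilon_j=\pm$, are orthonormal. By Eq. (11), each of them has

$$
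\Pi(h)=\prod_j\big(1-|\langle h,f_j^{\epsilon_j}\rangle|^2\big)=\prod_j\Big(1-\frac{\langle h,g_j\rangle^2+\langle h,g_j'\rangle^2}2\Big),
$$

which does not depend on the signs.

**A lemma for part (c).** *Let $V$ be visible. Let $P=P_\Psi$, with $\Psi\in\mathcal F(V)$ of degree $n\ge1$, and let $Q=P_\Phi$, with $\Phi\ne0$ of degree $m\le n$. Suppose that, wherever $PQ\ne0$, the ratio $Q/P$ is always of modulus one, always real, or always imaginary. Then $m=n$ and $Q/P$ is constant.*

Define $\nabla P(h)\in V$ as the vector $\hat a(h)^{n-1}\Psi_n/(n-1)!$. It satisfies $\partial_\varepsilon P(h+\varepsilon h')|_0=\langle h',\nabla P(h)\rangle$. Define $\nabla Q(h)\in\mathcal H$ likewise, with $\nabla Q=0$ if $m=0$. Put

$$
R=\frac{\nabla Q}Q-\frac{\nabla P}P .
$$

Then $\langle h',R\rangle$ is the logarithmic derivative of $Q/P$ in the direction $h'$. It is either real for all $h'\in H_R$ or imaginary for all of them. By Eq. (11), $R(h)$ lies in the complex vector space $\mathcal D=H_L+iH_L$.

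Fix $h_1$ with $P(h_1)Q(h_1)\ne0$. On each line $h_0+th_1$, the polynomials $P$ and $Q$ have degrees exactly $n$ and $m$ in $t$. We extend them and their gradients polynomially to complex $t$.

Let $\mathcal O$ be the set of $h_0\in H_R$ for which $PQ$ has the largest possible number of distinct roots. By continuity of roots, $\mathcal O$ is open and nonempty. Under a small change of $h_0\in\mathcal O$ no root can split, so each root keeps its multiplicities in $P$ and in $Q$.

Take $h_0\in\mathcal O$, and a root $t_0$ with multiplicity $\mu\ge1$ in $P$ and $\mu'\ge0$ in $Q$. When $h_0$ moves to $h_0+\varepsilon h'$, the root moves to a point $t(\varepsilon)$. This point is a simple zero of $\partial_t^{\mu-1}P$, so it is differentiable in $\varepsilon$.

Let $r_P\in V$ and $r_Q$ be the residues at $t_0$ of $\nabla P/P$ and $\nabla Q/Q$. Differentiating the factors $[t-t(\varepsilon)]^\mu$ and $[t-t(\varepsilon)]^{\mu'}$ gives

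$$
\langle h',r_P\rangle=-\mu\,\dot t(0),\qquad\langle h',r_Q\rangle=-\mu'\,\dot t(0).
$$

Since $h'\in H_R$ is arbitrary, $r_Q=(\mu'/\mu)r_P$. The choice $h'=h_1$ has $\dot t(0)=-1$, so $r_P\ne0$.

The vector polynomial $PQR$ takes values in $\mathcal D$ for all but finitely many real $t$. By interpolation, its coefficients lie in $\mathcal D$, and so do the residues of $R$. Therefore

$$
(\mu'/\mu-1)\,r_P\in V\cap\mathcal D=\{0\},
$$

which forces $\mu'=\mu$.

It follows that $P$ divides $Q$ on the line. Hence $m=n$ and $Q(h_0)=P(h_0)Q(h_1)/P(h_1)$. This polynomial identity holds on the open set $\mathcal O$, and therefore on all of $H_R$. The lemma is proved.

**Part (c).** Let $\Psi'$ be equivalent to $\Psi\in\mathcal F(V)$. The case $n=0$ follows from part (a). For $n\ge1$, part (a) and the lemma give $P_{\Psi'}=e^{i\gamma}P_\Psi$. We choose the phase of $\Psi'$ so that $\Psi_n'=\Psi_n$.

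Suppose that $\Phi=\Psi'-\Psi$ is nonzero. Its degree is some $m<n$, and equivalence gives

$$
\Pi_{\Psi\Phi}+\Pi_{\Phi\Psi}+\Pi_{\Phi\Phi}=0 .
$$

By Eq. (C1), the terms of degree $n+m$ yield

$$
(-1)^mP_\Psi^*P_\Phi+(-1)^nP_\Phi^*P_\Psi=0 .
$$

Thus $P_\Phi/P_\Psi$ is always real or always imaginary. The lemma then gives $m=n$, a contradiction. Hence $\Psi'=\Psi$.

**Part (d).** Let $\hat q_j,\hat\pi_j$ be the quadratures of $d$ orthonormal, admissible left-Rindler modes, with $[\hat q_j,\hat\pi_l]=i\delta_{jl}$. They are linear in $\hat a$ and $\hat a^\dagger$, and they commute with every right-wedge displacement operator $\hat D$. Set

$$
\hat S=\sum_{l=1}^d\hat q_l\hat\pi_l\hat q_l,\qquad\hat A_j=\hat S-i\hat q_j .
$$

Since $[\hat S,\hat q_j]=-i\hat q_j^2$, we have

$$
\hat A_j^\dagger\hat A_j=\hat S^2+\hat q_j^2-i[\hat S,\hat q_j]=\hat S^2 .
$$

Therefore $\langle0_M|\hat A_j^\dagger\hat D\hat A_j|0_M\rangle=\langle0_M|\hat S^2\hat D|0_M\rangle$ for every $j$. The vectors $\hat A_j|0_M\rangle$ thus have equal norms, and they define equivalent states.

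By the left-wedge version of Eq. (2), the $2d$ vectors $\hat q_j|0_M\rangle$ and $\hat\pi_j|0_M\rangle$ are linearly independent. The vectors $\hat A_j|0_M\rangle$ therefore share a nonzero three-particle component and have different one-particle components. They give $d$ distinct equivalent states of degree three, and $d$ is arbitrary. ∎

## Appendix D: A proof for the examples of visible subspaces

By Eq. (11), $H_L$ is the fixed set of the antilinear involution

$$
(f_+,f_-)\mapsto(-e^{-\pi\nu}f_-^*,\,-e^{\pi\nu}f_+^*).
$$

The space $H_L+iH_L$ is the domain of this involution:

$$
H_L+iH_L=\{f:\ e^{\pi\nu}f_+\in L^2\}=\operatorname{Dom}e^{\pi\hat\kappa}. \tag{D1}
$$

Let $f$ belong to this space. On each half-line of momenta, $\hat\kappa=i\partial_\vartheta$. By the Paley-Wiener theorem, $\sqrt{|k|}f$ is the boundary value of a function holomorphic in $0<\operatorname{Im}\vartheta<\pi$, with uniformly bounded $L^2$ norms on horizontal lines. In 3+1 dimensions the same holds for $\sqrt\omega f$ at almost every $\mathbf k_\perp$.

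Such a boundary value cannot vanish on an interval unless it vanishes identically. Hence the wave-functions supported in a fixed bounded set of momenta form a visible space.

In 1+1 dimensions, a finite combination of Gaussian packets of width $\sigma$ has the form

$$
f(k)=e^{-k^2/2\sigma^2}\sum_jc_je^{\lambda_jk},
$$

with distinct complex $\lambda_j$. Suppose it belongs to the space (D1). Square integrability on the line $\operatorname{Im}\vartheta=\pi/2$ gives

$$
\int_0^\infty dy\;e^{y^2/\sigma^2}\Big|\sum_jc_je^{i\lambda_jy}\Big|^2<\infty .
$$

The Laplace transform of the sum is then entire. It equals $\sum_jc_j/(z-i\lambda_j)$, so every $c_j$ vanishes. The span is therefore visible. ∎

## References

[1] J. S. Ben-Benjamin, M. O. Scully and W. G. Unruh (2020), as described in Ref. [3].

[2] R. Falcone and C. Conti, *Observing single-particles beyond the Rindler horizon*, arXiv:2205.03312.

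[3] R. Falcone and C. Conti, *Minkowski-Fock states in accelerated frames*, arXiv:2208.03481.

[4] N. K. Dubey and S. Kolekar, *Wigner distributions in Rindler spacetime and nonvacuum Minkowski states*, arXiv:2409.10054.

[5] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 and 1882 (1969).

[6] A. Royer, Phys. Rev. A **15**, 449 (1977).

[7] R. L. Hudson, Rep. Math. Phys. **6**, 249 (1974); F. Soto and P. Claverie, J. Math. Phys. **24**, 97 (1983).

[8] M. Walschaers, C. Fabre, V. Parigi and N. Treps, *Entanglement and Wigner function negativity of multimode non-Gaussian states*, arXiv:1707.02285.

[9] J. M. Knight, J. Math. Phys. **2**, 459 (1961); see also A. L. Licht, J. Math. Phys. **4**, 1443 (1963).

[10] J. Gulla and J. Skaar, *Photon localization: Local measurements, localized states, and causality*, arXiv:2610.30473.

[11] W. G. Unruh, Phys. Rev. D **14**, 870 (1976); L. C. B. Crispino, A. Higuchi and G. E. A. Matsas, Rev. Mod. Phys. **80**, 787 (2008).

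[12] M. A. Rieffel and A. van Daele, Pacific J. Math. **69**, 187 (1977).

[13] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[14] N. Lütkenhaus and S. M. Barnett, Phys. Rev. A **51**, 3340 (1995).

[15] A. Walther, Opt. Acta **10**, 41 (1963); Yu. M. Bruck and L. G. Sodin, Opt. Commun. **30**, 304 (1979).
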